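\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Lane-Emden problem in an annulus]{Symmetry and exact multiplicity\\ for the Lane-Emden problem in a planar annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, for large $p$, the positive solutions to
\[
-\Delta u=u^p\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega
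\]
with $p\|\nabla u\|_2^2$ bounded, when $\Omega$ is any planar annulus. Each quantized energy level $8\pi e\cdot k$ carries exactly one solution up to rotations. This solution has the symmetries of a regular $k$-gon, and its only degeneracy comes from the rotations. The main step is to show that, for every $k$, all the critical points of the Kirchhoff-Routh function of an annulus are regular polygons. No symmetry is assumed.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the number and the shape, for large $p$, of the solutions to the Lane-Emden problem
\begin{equation}\label{problem}
\left\{\begin{array}{ll}-\Delta u= u^p & \mbox{ in }\Omega\\
u=0 &\mbox{ on }\partial \Omega\\
u>0 & \mbox{ in }\Omega
\end{array}\right. \tag{$\mathcal P_p$}
\end{equation}
in a smooth bounded domain $\Omega\subset\R^2$.

After the study of least energy solutions in \cite{RW,AG}, the behavior as $p\to+\infty$ of an arbitrary family $u_p$ with
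\begin{equation}\label{energy}
p\|\nabla u_p\|_2^2\leq C
\end{equation}
was determined in \cite{DIP,DGIP} (see also \cite{Th}). Let $G$ be the Dirichlet Green function of $-\Delta$ in $\Omega$ and let $H(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|$. Along a subsequence, $u_p$ concentrates at $k\geq1$ distinct points $x_1,\dots,x_k\in\Omega$, one has
\begin{equation}\label{limits}
p\|\nabla u_p\|_2^2\to 8\pi e\cdot k,\qquad
pu_p\to 8\pi\sqrt e\sum_{j=1}^kG(\cdot,x_j)
\end{equation}
(the second limit in $C^2_{loc}(\bar\Omega\setminus\{x_1,\dots,x_k\})$), and $(x_1,\dots,x_k)$ is a critical point of the Kirchhoff-Routh function
\[
\Psi_k(x_1,\dots,x_k)=\sum_{j}H(x_j,x_j)+\sum_{j\neq l}G(x_j,x_l).
\]

It is then natural to ask \emph{how many solutions lie on each level $8\pi e\cdot k$}. In convex domains the answer is known. Only $k=1$ occurs, and the solution is unique for large $p$ by \cite{DGIP2,KS}. Uniqueness for every $p>1$ was recently proved in \cite{BCDT,CLPZZ}.

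If $\Omega$ is not simply connected, every level is attained \cite{EMP}. To our knowledge the solutions have not been counted in any such domain. This includes the annulus, where nonradial solutions have long been obtained by minimizing in classes of symmetric functions \cite{Co,Li}.

There are two obstacles in the annulus. First, one has to find all the critical points of $\Psi_k$. For $k=2$ the two points are antipodal \cite{GT} (see also \cite{CL}), but we know of no classification for $k\geq3$. Second, the available results on local uniqueness \cite{GILY,ILY} require a nondegenerate critical point, and rotations make every critical point degenerate.

\medskip

From now on we identify $\R^2$ with $\C$ and take
\[
\Omega=\{a<|x|<1\},\qquad 0<a<1,\qquad T:=\log\frac1a .
\]
By scaling, this covers every annulus. For $k\geq1$ let $\sigma_k\in(0,T)$ be the unique solution of
\begin{equation}\label{radius}
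\frac{\sigma}{T}+2\sum_{n=1}^\infty\frac{\sinh(nk\sigma)}{\sinh(nkT)}=\frac1k,
\end{equation}
and set $\rho_k:=\sqrt a\,e^{\sigma_k/2}$. Our first result removes the first obstacle.

\begin{theorem}[Regular polygons]\label{teo:polygon}
Let $k\geq1$. Then $(x_1,\dots,x_k)$ is a critical point of $\Psi_k$ if and only if, up to a rotation and a permutation,
\begin{equation}\label{polygon}
x_j=\rho_k\,e^{2\pi i j/k},\qquad j=1,\dots,k.
\end{equation}
At such a point the kernel of $D^2\Psi_k$ is spanned by the infinitesimal rotation $(ix_1,\dots,ix_k)$.
\end{theorem}

Let $D_k$ be the group generated by $x\mapsto e^{2\pi i/k}x$ and $x\mapsto\bar x$. From Theorem \ref{teo:polygon} we obtain the full description of the solutions satisfying \eqref{energy}.

\begin{theorem}[Complete classification]\label{teo:class}
For every integer $K\geq1$ there exists $p_K>1$ such that, for $p\geq p_K$, problem \eqref{problem} has, up to rotations, exactly $K$ solutions with
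\[
p\|\nabla u\|_2^2\leq 8\pi e\left(K+\tfrac12\right).
\]
They can be chosen and labelled $u_{p,1},\dots,u_{p,K}$ in such a way that:
\begin{itemize}
\item[(i)] $u_{p,k}$ is invariant under $D_k$;
\item[(ii)] $u_{p,k}$ satisfies \eqref{limits} as $p\to+\infty$, with the points \eqref{polygon};
\item[(iii)] the kernel of $-\Delta-pu_{p,k}^{p-1}$ in $H^1_0(\Omega)$ is spanned by the angular derivative $\partial_\theta u_{p,k}$.
\end{itemize}
\end{theorem}

In particular the variational and the perturbative constructions give the same solutions, an identification suggested in \cite{Gl}.

\begin{corollary}\label{cor}
Fix $k\geq 1$. For large $p$, every solution to \eqref{problem} having least energy among those invariant under $x\mapsto e^{2\pi i/k}x$ is a rotation of $u_{p,k}$. The same holds for the $k$-peak solution of \cite{EMP}. In particular the least energy solution is unique up to rotations.
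\end{corollary}

The threshold $p_K$ depends on $K$ and $a$ and is not explicit. We do not obtain a classification for every $p>1$, nor for families violating \eqref{energy}, such as the radial solutions.

\medskip

To prove Theorem \ref{teo:polygon} we attach to a critical point a Schr\"odinger equation with an elliptic potential, all of whose solutions are meromorphic. Such potentials belong to the theory of the KdV equation \cite{AMM,GW}, whose link with equilibria of point vortices is classical \cite{Ar}. In general they can have many spectral gaps. The new point is that, since all the peaks have the same sign, our potential has no poles in half of the period torus, and this leaves room for only one gap. A one-gap potential is a Weierstrass function, as in Hochstadt's theorem \cite{Ho}, and its poles form a lattice.

To prove Theorem \ref{teo:class} we compare a solution, near each peak, with the translated and dilated copy of another solution which has the same peak. Fitting such copies is also the starting point of \cite{BCDT,CLPZZ}, where it is used in a different way. Here it replaces the refined expansions of \cite{GILY,ILY}.

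\section{Proof of Theorem \ref{teo:polygon}}

We write $x=e^{iw}$ with $w=\theta+it$, so that $\bar\Omega$ is covered by the strip $S=\{0\leq t\leq T\}$. Let $(x_1,\dots,x_k)$ be a critical point of $\Psi_k$, with $x_j=e^{iw_j}$, and set
\begin{equation}\label{hj}
h_j(x):=H(x,x_j)+\sum_{l\neq j}G(x,x_l).
\end{equation}
Since $\nabla_{x_j}\Psi_k=2\nabla h_j(x_j)$, we have $\nabla h_j(x_j)=0$. Consider
\[
\chi(w):=2\pi\sum_{j=1}^kG(e^{iw},x_j)-\frac t2 .
\]
Because $\log|e^{is}-1|=\log|s|-\frac12\im s+O(|s|^2)$, the condition $\nabla h_j(x_j)=0$ gives
\[
\chi(w_j+s)=-\log|s|+\mathrm{const}+O(|s|^2).
\]
Hence $f:=-\chi_\theta+i\chi_t$ is meromorphic and $2\pi$-periodic in $S$, with poles only at $w_j+2\pi\Z$. On $\partial S$ we have $f=ig$, where $g=\chi_t$ is real. By Schwarz reflection, $f$ extends to an elliptic function with periods $2\pi$ and $2iT$ such that
\begin{equation}\label{reflection}
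\overline{f(\bar w)}=-f(w),\qquad f(w_j+s)=\frac1s+O(s),\qquad f(\bar w_j+s)=-\frac1s+O(s).
\end{equation}
We will study the equation
\begin{equation}\label{hill}
Y''=(V+E)Y,\qquad V:=f'+f^2,\qquad E\in\C .
\end{equation}

\begin{lemma}\label{lem:mero}
The function $V$ has no poles in $S$. Its poles are the points $\bar w_j$, modulo $2\pi\Z+2iT\Z$, and $V(\bar w_j+s)=2s^{-2}+\mathrm{const}+O(s^2)$. For every $E$, all the solutions to \eqref{hill} are meromorphic in $\C$.
\end{lemma}

\begin{proof}
At $w_j$ the singular parts of $f'$ and $f^2$ cancel, by \eqref{reflection}. At $\bar w_j$, writing $f=-s^{-1}+c_1s+c_2s^2+O(s^3)$, we find $V=2s^{-2}-c_1+O(s^2)$. The Frobenius exponents at this point are $-1$ and $2$. For a series $s^{-1}\sum_{m\geq0}a_ms^m$ the recursion gives $a_1=0$, and at the resonant index $m=3$ it reads $0\cdot a_3=(E-c_1)a_1$. This holds, so there are no logarithmic terms.
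\end{proof}

On the two-dimensional space of solutions to \eqref{hill} we can therefore define the commuting operators
\[
\M Y:=Y(\cdot+2\pi),\qquad \N Y:=Y(\cdot+2iT).
\]
They have determinant $1$, because Wronskians are constant. The key step is the following lemma, in which it matters that the index starts from $m=2$.

\begin{lemma}\label{lem:gaps}
There are distinct positive numbers $\kappa_m$, $m\geq2$, such that $\N=\pm I$ for $E=\kappa_m^2$, and $\kappa_m=\frac{m\pi}{2T}+o(1)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $E=\kappa^2$ with $\kappa>0$.

\smallskip
\emph{Step 1: two real structures.} If $Y$ solves \eqref{hill}, then $Z=Y'-fY$ satisfies $Z'+fZ=\kappa^2Y$, and hence $Z''=(f^2-f'+\kappa^2)Z$. Using \eqref{reflection}, we see that
\[
(J_0Y)(w):=\kappa^{-1}\,\overline{Z(\bar w)},\qquad (J_1Y)(w):=\kappa^{-1}\,\overline{Z(\bar w+2iT)}
\]
solve \eqref{hill}, and that $J_0^2=I$ and $J_1=J_0\N=\N^{-1}J_0$. So $J_0,J_1$ are antilinear involutions which commute with $\M$, and
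\begin{equation}\label{NJJ}
\N=J_0J_1 .
\end{equation}
Let $\Pi_0,\Pi_1$ be their fixed sets. These are real planes. Restriction to the line $t=0$ identifies $\Pi_0$ with the space of solutions of the real planar linear system
\begin{equation}\label{ZS}
Y_\theta=igY+\kappa\bar Y .
\end{equation}
The same holds for $\Pi_1$ on the line $t=T$. On each of these planes $\M$ acts as the monodromy of the corresponding system. In particular $\tr\M$ is real.

\smallskip
\emph{Step 2: large $\kappa$.} Writing $Y=|Y|e^{i\varphi}$, system \eqref{ZS} becomes
\[
\varphi_\theta=g-\kappa\sin2\varphi,\qquad (\log|Y|)_\theta=\kappa\cos2\varphi .
\]
Let $g_0=1+\max_{\partial S}|g|$, $\kappa>g_0$ and $\delta=\frac12\arcsin(g_0/\kappa)$. The interval $[-\delta,\delta]$ is forward invariant for $\varphi$, and $[\frac\pi2-\delta,\frac\pi2+\delta]$ is backward invariant. Hence, on each of the two lines, there are $2\pi$-periodic solutions
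\begin{equation}\label{angles}
\varphi_+=O(\kappa^{-1}),\qquad \varphi_-=\frac\pi2+O(\kappa^{-1}).
\end{equation}
They give eigenvectors of $\M$ with eigenvalues $e^{\ell}$ and $e^{-\ell}$, where
\begin{equation}\label{ell}
\ell=\kappa\int_0^{2\pi}\cos2\varphi_+\,d\theta=2\pi\kappa+O(\kappa^{-1}).
\end{equation}

Let $(\kappa_*,\infty)$, with $\kappa_*\geq0$, be the largest half-line of positive values of $\kappa$ on which $\tr\M>2$. On it we define $\ell(\kappa)>0$ by $\tr\M=2\cosh\ell$. Then
\begin{equation}\label{ellzero}
\ell(\kappa)\to0\quad\mbox{as }\kappa\downarrow\kappa_* .
\end{equation}
If $\kappa_*>0$, this follows from continuity. If $\kappa_*=0$, observe that for $E=0$ the solution $\exp\int f$ has a multiplier of modulus one on the real line, so that $|\tr\M|\leq2$ at $E=0$.

\smallskip
\emph{Step 3: the eigenvectors of $\M$ do not vanish in $S$.} For $\kappa>\kappa_*$ choose eigenvectors $Y_\pm\in\Pi_0$ with eigenvalues $e^{\pm\ell}$. These eigenvalues are simple, so $Y_\pm=e^{i\alpha_\pm}\widetilde Y_\pm$ for some $\widetilde Y_\pm\in\Pi_1$ and $\alpha_\pm\in\R$. By \eqref{NJJ},
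\begin{equation}\label{multiplier}
\N Y_\pm=e^{2i\alpha_\pm}Y_\pm .
\end{equation}
The functions $e^{\mp\ell w/2\pi}Y_\pm(w)$ are $2\pi$-periodic, and they are holomorphic in $S$ by Lemma \ref{lem:mero}. They do not vanish on $\partial S$, since nontrivial solutions of \eqref{ZS} have no zeros. Their winding numbers along each boundary line depend continuously on $\kappa\in(\kappa_*,\infty)$, and are zero for large $\kappa$ by \eqref{angles}. So they are always zero, and by the argument principle $Y_\pm$ have no zeros in $S$. Consequently, for $F:=Y_+/Y_-$,
\begin{equation}\label{logF}
\log F(w)=\frac{\ell}{\pi}\,w+\mbox{(a $2\pi$-periodic holomorphic function)}\quad\mbox{in }S .
\end{equation}

\smallskip
\emph{Step 4: the vertical phase.} Two independent solutions of \eqref{ZS} are linearly independent over $\R$ at every point. Hence $F$ is never real on $t=0$, and $\widetilde Y_+/\widetilde Y_-$ is never real on $t=T$. Take the arguments of these two functions modulo $\pi$, with values in $(0,\pi)$, and let $b_0,b_1\in(0,\pi)$ be their means over a period. The numbers $b_0,b_1$ do not depend on the choice of the eigenvectors, and are continuous in $\kappa$.

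A periodic holomorphic function has the same mean on both lines. So, by \eqref{logF}, the mean of $\im\log F$ increases by $\ell T/\pi$ from $t=0$ to $t=T$. This gives
\[
\alpha_+-\alpha_-\equiv\Theta(\kappa):=\frac{T}{\pi}\,\ell(\kappa)+b_0(\kappa)-b_1(\kappa)\pmod\pi .
\]
If $\Theta(\kappa)\in\pi\Z$, then $\N$ is a multiple of the identity by \eqref{multiplier}, and so $\N=\pm I$.

The function $\Theta$ is continuous on $(\kappa_*,\infty)$. From \eqref{ellzero} we get $\limsup_{\kappa\downarrow\kappa_*}\Theta\leq\pi$. From \eqref{angles} and \eqref{ell} we get $\Theta(\kappa)=2T\kappa+o(1)$ as $\kappa\to\infty$. Hence for every $m\geq2$ we can choose $\kappa_m$ with $\Theta(\kappa_m)=m\pi$, and these numbers have the required properties.
\end{proof}

\begin{lemma}\label{lem:lattice}
The difference of any two poles of $V$ is a period of $V$.
\end{lemma}

\begin{proof}
Call $w$ \emph{admissible} if the vertical line through $w$ contains no pole of $V$. For such $w$, let $Y$ be the solution to \eqref{hill} with $Y(w)=0$, $Y'(w)=1$, and set $D(w,E):=Y(w+2iT)$.

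The function $y(\tau)=Y(w+i\tau)$ solves $-y''-V(w+i\tau)y=Ey$, with $y(0)=0$ and $y'(0)=i$. The standard estimate for this initial value problem, valid for complex potentials \cite[Chapter 1]{PT}, shows that $D(w,\cdot)$ is entire and that
\[
D(w,E)=i\,\frac{\sin(2T\sqrt E)}{\sqrt E}+O\left(\frac{e^{2T|\im\sqrt E|}}{|E|}\right)\quad\mbox{as }|E|\to\infty .
\]
On the circles $C_n=\{|E|=((n+\frac12)\frac{\pi}{2T})^2\}$ the remainder is negligible with respect to the first term as $n\to\infty$. By Rouch\'e's theorem, $D(w,\cdot)$ has exactly $n$ zeros inside $C_n$ for large $n$, counted with multiplicity.

By Lemma \ref{lem:gaps}, $D(w,\kappa_m^2)=0$ for all $m\geq2$. For large $n$, exactly $n-1$ of the points $\kappa_m^2$ lie inside $C_n$. So $D(w,\cdot)$ has exactly one further zero $\mu(w)$, counted with multiplicity. For admissible $w$ and $w_0$ the function
\[
E\mapsto\frac{D(w,E)\,(E-\mu(w_0))}{D(w_0,E)\,(E-\mu(w))}
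\]
is therefore entire. It tends to $1$ uniformly on $C_n$, so it is identically $1$. Hence
\[
D(w,E)=c(E)\,(E-\mu(w)),
\]
where $c\not\equiv0$ is entire and independent of $w$.

If $Y_1,Y_2$ are solutions with Wronskian $1$, then $D(\cdot,E)=Y_1\,\N Y_2-Y_2\,\N Y_1$. In particular $\mu$ is holomorphic on the admissible set. Every product $P$ of two solutions satisfies $P'''=4(V+E)P'+2V'P$, so
\[
-\mu'''=-4(V+E)\mu'+2V'(E-\mu)\qquad\mbox{for all }E .
\]
The coefficient of $E$ gives $\mu=\frac12V+c_0$ locally. The remaining terms give $V'''=6VV'+4c_0V'$. Integrating twice and using analytic continuation, we obtain
\[
(V')^2=2V^3+4c_0V^2+c_1V+c_2\quad\mbox{in }\C
\]
for some constants $c_1,c_2$.

Let $w_*$ be a pole of $V$. The function $\zeta(s)=V(w_*+s)^{-1/2}=s/\sqrt2+\cdots$ solves the regular Cauchy problem
\[
\zeta'=\tfrac12\sqrt{2+4c_0\zeta^2+c_1\zeta^4+c_2\zeta^6},\qquad\zeta(0)=0 .
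\]
Thus $V(w_*+\cdot)$ is the same function for all the poles $w_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:polygon}]
\emph{Step 1: a critical point is a regular polygon.} By Lemma \ref{lem:lattice}, the poles of $V$ form a coset of its period lattice $L$. This lattice contains $2\pi\Z+2iT\Z$ with finite index, so $\im L=\frac{2T}{m}\Z$ for some integer $m\geq1$.

If $m\geq2$, every closed interval of length $T$ contains the imaginary part of a pole. This is impossible, since there are no poles in $S$. Hence $m=1$, and all the $w_j$ have the same imaginary part. Their real parts then form a coset of a subgroup of order $k$ of $\R/2\pi\Z$. So $x_1,\dots,x_k$ are the vertices of a regular polygon centered at the origin.

\smallskip
\emph{Step 2: the radius.} Let $\Lambda(\theta,s)$ be a Green function of the torus $\R^2/(2\pi\Z\times2T\Z)$, that is $-\Delta\Lambda=\delta_0-\frac1{4\pi T}$. It is even in each variable, and
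\[
G(e^{iw},e^{iw'})=\Lambda(\theta-\theta',t-t')-\Lambda(\theta-\theta',t+t').
\]
Write $w_j=\theta_j+it_j$ and $\theta_{jl}=\theta_j-\theta_l$. Since $|dx/dw|=e^{-t}$, we have
\[
\Psi_k=\mathrm{const}-\frac1{2\pi}\sum_jt_j+\sum_{j\neq l}\Lambda(\theta_{jl},t_j-t_l)-\sum_{j,l}\Lambda(\theta_{jl},t_j+t_l).
\]
Separation of variables gives, up to additive constants and with $\omega_n=n\pi/T$,
\begin{align}
\Lambda(\theta,s)&=\frac{(s-T)^2}{8\pi T}+\frac1{2\pi}\sum_{n\geq1}\frac{\cosh (n(T-s))}{n\sinh (nT)}\cos (n\theta),&&0<s<2T,\label{F1}\\
\Lambda(\theta,s)&=\frac{(\theta-\pi)^2}{8\pi T}+\frac1{2\pi}\sum_{n\geq1}\frac{\cosh(\omega_n(\pi-\theta))}{n\sinh(\omega_n\pi)}\cos(\omega_ns),&&0<\theta<2\pi.\label{F2}
\end{align}
By symmetry, the polygon $\theta_j=2\pi j/k$, $t_j=t$ is critical if and only if the derivative of $\Psi_k$ with respect to the common value $t$ vanishes. By \eqref{F1}, this condition is \eqref{radius} with $\sigma=T-2t$. The left-hand side of \eqref{radius} is odd and increases from $-\infty$ to $+\infty$ on $(-T,T)$. So there is exactly one solution, it is positive, and $e^{-t}=\rho_k$.

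\smallskip
\emph{Step 3: the Hessian.} At the critical polygon, let $\alpha,\tau\in\R^k$ denote variations of $(\theta_j)$ and $(t_j)$. The two diagonal blocks of the Hessian are
\begin{align*}
\mathcal A(\alpha)&=\sum_{j\neq l}\big[\Lambda_{\theta\theta}(\theta_{jl},0)-\Lambda_{\theta\theta}(\theta_{jl},2t)\big](\alpha_j-\alpha_l)^2,\\
\mathcal B(\tau)&=\sum_{j\neq l}\Lambda_{ss}(\theta_{jl},0)(\tau_j-\tau_l)^2-\sum_{j,l}Q(\theta_{jl})(\tau_j+\tau_l)^2,
\end{align*}
where $Q=\Lambda_{ss}(\cdot,2t)$. By \eqref{F2}, the brackets in $\mathcal A$ are positive and $\Lambda_{ss}(\theta_{jl},0)<0$ for $j\neq l$. By \eqref{F1}, all the Fourier coefficients of $Q$ are positive. Hence the matrix $(Q(\theta_{jl}))$ is positive semidefinite, and its row sums have a common value $Q_0>0$. Therefore
\[
\sum_{j,l}Q(\theta_{jl})(\tau_j+\tau_l)^2=2Q_0|\tau|^2+2\sum_{j,l}Q(\theta_{jl})\tau_j\tau_l\geq2Q_0|\tau|^2 .
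\]
So $\mathcal B$ is negative definite, while $\mathcal A\geq0$ vanishes only on constant vectors.

Suppose that $(\alpha,\tau)$ is in the kernel of the Hessian. Pairing with $(\alpha,-\tau)$, the mixed terms cancel and we get $\mathcal A(\alpha)-\mathcal B(\tau)=0$. Thus $\tau=0$ and $\alpha$ is constant. Conversely, constant $\alpha$ lies in the kernel by rotation invariance.
\end{proof}

\section{Proof of Theorem \ref{teo:class}}

We begin by stating the known results that we use. Let $x_1,\dots,x_k\in\Omega$ be distinct, and fix $r>0$ such that the balls $B_{3r}(x_j)$ are disjoint and contained in $\Omega$. Set
\[
\mathcal S=\{x_1,\dots,x_k\},\qquad\Gamma=8\pi\sqrt e\sum_{j=1}^kG(\cdot,x_j),\qquad U(z)=-2\log\Big(1+\frac{|z|^2}8\Big).
\]
Let $u$ denote a sequence of solutions to \eqref{problem} with $p\to+\infty$; we omit the index of the sequence. We say that $u$ \emph{concentrates at $(x_1,\dots,x_k)$ with peaks $y_j$} if, setting $M_j=u(y_j)$ and $\varepsilon_j=(pM_j^{p-1})^{-1/2}$,
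\begin{gather}
y_j\to x_j,\qquad\nabla u(y_j)=0,\qquad M_j\to\sqrt e,\label{c1}\\
\frac p{M_j}\big(u(y_j+\varepsilon_jz)-M_j\big)\to U\quad\mbox{in }C^2_{loc}(\R^2),\label{c2}\\
\varepsilon_j^2\,p\,u(y_j+\varepsilon_jz)^{p-1}\leq C(1+|z|)^{-3}\quad\mbox{for }|z|\leq r/\varepsilon_j,\label{c3}\\
pu\to\Gamma\quad\mbox{in }C^2_{loc}(\bar\Omega\setminus\mathcal S).\label{c4}
\end{gather}
Observe that $\varepsilon_j\to0$, and that by \eqref{c2} the left-hand side of \eqref{c3} tends to $e^U$ locally uniformly.

\begin{theorem}[\cite{DIP,DGIP,EMP}]\label{teo:known}
{\rm(a)} Every sequence of solutions with $p\to+\infty$ satisfying \eqref{energy} has a subsequence which concentrates at a critical point of $\Psi_k$, for some $k\geq1$. Along it, $p\|\nabla u\|_2^2\to8\pi e\cdot k$.

{\rm(b)} For every $k\geq1$ there are solutions $u_p$, defined for all large $p$, with $p\|\nabla u_p\|_2^2\to8\pi e\cdot k$.
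\end{theorem}

Part (a) is \cite[Theorem 1.3]{DGIP}, together with the estimates recalled at the beginning of \cite[Section 2]{DGIP}. There it is stated that the function $W$ on the left-hand side of \eqref{c2} satisfies $W\leq0$ and $W\leq-\frac72\log|z|+C$ for $|z|\leq r/\varepsilon_j$. This gives \eqref{c3}, because $(1+W/p)^{p-1}\leq e^{(1-1/p)W}$. Part (b) is proved in \cite{EMP} for every domain which is not simply connected.

The following linear estimate is our main tool in this section.

\begin{lemma}\label{lem:growth}
Let $R_n\to\infty$. Let $c_n$ be continuous functions with $0\leq c_n\leq C(1+|z|)^{-3}$ in $B_{R_n}(0)$ and $c_n\to e^U$ locally uniformly. Then there is $C'$ such that, for large $n$, every solution of
\[
-\Delta\phi=c_n\phi\ \mbox{ in }B_{R_n}(0),\qquad\phi(0)=0,\qquad\nabla\phi(0)=0,
\]
continuous up to the boundary, satisfies
\[
|\phi(z)|\leq C'\Big(\frac{1+|z|}{R_n}\Big)^{3/2}\max_{\partial B_{R_n}(0)}|\phi| .
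\]
\end{lemma}

\begin{proof}
If not, along a subsequence there are solutions $\phi_n$ and points $z_n$ with
\[
\max\frac{|\phi_n(z)|}{(1+|z|)^{3/2}}=\frac{|\phi_n(z_n)|}{(1+|z_n|)^{3/2}}=1,\qquad R_n^{-3/2}\max_{\partial B_{R_n}(0)}|\phi_n|\to0 .
\]

Suppose that $z_n$ is bounded. Then a subsequence converges in $C^1_{loc}$ to a solution $\phi\not\equiv0$ of $-\Delta\phi=e^U\phi$ in $\R^2$, with $|\phi|\leq(1+|z|)^{3/2}$, $\phi(0)=0$ and $\nabla\phi(0)=0$. In polar coordinates, each Fourier coefficient of $\phi$ of order $m\geq0$ is a multiple of the regular radial solution
\[
|z|^m\Big(m+\frac{8-|z|^2}{8+|z|^2}\Big).
\]
The growth bound excludes $m\geq2$, and the conditions at the origin exclude $m=0,1$. So $\phi\equiv0$, a contradiction.

Suppose now that $|z_n|\to\infty$, and set $\tilde\phi_n(y)=|z_n|^{-3/2}\phi_n(|z_n|y)$ for $|y|\leq R_n/|z_n|$. Then
\[
|\tilde\phi_n(y)|\leq(|y|+|z_n|^{-1})^{3/2},\qquad|\tilde\phi_n(z_n/|z_n|)|\to1,
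\]
and $\Delta\tilde\phi_n\to0$ uniformly on sets where $|y|$ is bounded and bounded away from $0$.

If $R_n/|z_n|$ is bounded, the maximum principle in $\{\frac12\leq|y|\leq R_n/|z_n|\}$ gives $1\leq2^{-3/2}+o(1)$, which is false. Otherwise a subsequence converges to a nonzero harmonic function in $\R^2\setminus\{0\}$ bounded by $|y|^{3/2}$. Such a function extends to an affine function vanishing to first order at $0$, again a contradiction.
\end{proof}

Let now $u$ and $v$ be two sequences of solutions, with the same exponents $p$, concentrating at the same points. We denote by $y_j',M_j',\varepsilon_j'$ the parameters of $v$. Put $\beta=\frac2{p-1}$ and $\lambda_j=\varepsilon_j'/\varepsilon_j$, so that $\lambda_j^\beta=M_j/M_j'\to1$. The function
\begin{equation}\label{copy}
v_j(x):=\lambda_j^\beta\,v\big(y_j'+\lambda_j(x-y_j)\big)
\end{equation}
solves $-\Delta v_j=v_j^p$, with $v_j(y_j)=u(y_j)$ and $\nabla v_j(y_j)=0$. It satisfies \eqref{c2} with the parameters $y_j,M_j,\varepsilon_j$ of $u$, and it satisfies \eqref{c3} for $|z|\leq r/\varepsilon_j'$.

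Moreover $-\Delta(u-v_j)=c\,(u-v_j)$, where $c$ is continuous and lies between $pu^{p-1}$ and $pv_j^{p-1}$. Hence Lemma \ref{lem:growth} applies in the variable $z=(x-y_j)/\varepsilon_j$. If $r'\in(0,r]$ is fixed and $\lambda_jr'\leq r$, we obtain
\begin{equation}\label{key}
|u-v_j|(x)\leq C\,(|x-y_j|+\varepsilon_j)^{3/2}\max_{\partial B_{r'}(y_j)}|u-v_j|\qquad\mbox{in }B_{r'}(y_j).
\end{equation}

\begin{lemma}\label{lem:scales}
For every $j$ we have $\lambda_j\to1$.
\end{lemma}

\begin{proof}
If not, after passing to a subsequence and possibly exchanging $u$ and $v$, we have $\lambda_j\to\lambda\in[0,1)$. We use \eqref{key} with $r'=r$.

If $\lambda>0$, we multiply \eqref{key} by $p$ and pass to the limit by \eqref{c4}. This gives
\[
|\Gamma(x)-\Gamma(x_j+\lambda(x-x_j))|\leq C|x-x_j|^{3/2}.
\]
But the left-hand side tends to $4\sqrt e\,|\log\lambda|\neq0$ as $x\to x_j$.

If $\lambda=0$, let $m=\max_{\partial B_r(y_j)}pv_j$. Since $v$ is superharmonic, for every small $\delta>0$ we have, eventually,
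\[
m\geq\lambda_j^\beta\min_{\partial B_\delta(x_j)}pv=\min_{\partial B_\delta(x_j)}\Gamma+o(1).
\]
Therefore $m\to\infty$. By \eqref{c3}, $v_j^{p-1}$ is bounded in $\{\frac r2\leq|x-y_j|\leq2r\}$. The Harnack inequality in this annulus and the superharmonicity of $v_j$ give $pv_j\geq c_0m$ in $B_r(y_j)$, with $c_0>0$ fixed. On the other hand, $pu$ is bounded on $\partial B_s(y_j)$ for each fixed $s\in(0,r]$. Dividing \eqref{key} by $m/p$ and passing to the limit on this circle, we get $c_0\leq Cs^{3/2}$. This is false for small $s$.
\end{proof}

In the next proposition the points $x_j$ are those in \eqref{polygon}. We call a sequence concentrating at them \emph{normalized} if
\[
\sum_{j=1}^k\arg(y_j/x_j)=0,
\]
where $\arg$ denotes the principal branch.

\begin{proposition}\label{prop:unique}
Let $u$ and $v$ be normalized sequences with the same exponents. Then, for all large $p$ in the sequence, $u=v$, and the kernel of $-\Delta-pu^{p-1}$ in $H_0^1(\Omega)$ is spanned by $\partial_\theta u$.
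\end{proposition}

\begin{proof}
\emph{Uniqueness.} Suppose that $u\neq v$ along a subsequence. Set
\begin{gather*}
\xi=p(u-v),\qquad\eta_j=\log\lambda_j,\qquad\delta_j=y_j'-y_j,\\
d=\sum_{j=1}^k(|\eta_j|+|\delta_j|)+\max_{\bar\Omega\setminus\bigcup_jB_{r/4}(x_j)}|\xi| .
\end{gather*}
By unique continuation $d>0$. By Lemma \ref{lem:scales} and \eqref{c1}, $\eta_j\to0$ and $\delta_j\to0$. Since $\beta\to0$, formulas \eqref{copy} and \eqref{c4} give
\begin{equation}\label{taylor}
p(v_j-v)=\big(\delta_j+\eta_j(x-x_j)\big)\cdot\nabla\Gamma+o(d)
\end{equation}
locally uniformly in $B_r(x_j)\setminus\{x_j\}$. In particular $p|u-v_j|\leq Cd$ on $\partial B_{r/2}(y_j)$. So \eqref{key}, with $r'=r/2$, yields
\begin{equation}\label{inner}
|\xi-p(v_j-v)|\leq Cd\,(|x-y_j|+\varepsilon_j)^{3/2}\quad\mbox{in }B_{r/2}(y_j).
\end{equation}

Thus $\xi/d$ is locally bounded in $\bar\Omega\setminus\mathcal S$. It vanishes on $\partial\Omega$ and solves $-\Delta(\xi/d)=c\,\xi/d$, where $c\to0$ locally uniformly in $\bar\Omega\setminus\mathcal S$ by \eqref{c4}. Along a subsequence, $\xi/d$ converges locally uniformly in $\bar\Omega\setminus\mathcal S$ to a harmonic function $\hat\xi$ vanishing on $\partial\Omega$. We may also assume that $\eta_j/d\to\hat\eta_j$ and $\delta_j/d\to\hat\delta_j$. By the definition of $d$, the limits $\hat\xi,\hat\eta_j,\hat\delta_j$ are not all zero.

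Near $x_j$ we have $\Gamma=-4\sqrt e\log|x-x_j|+8\pi\sqrt e\,h_j$, where $h_j$ is defined in \eqref{hj} and $\nabla h_j(x_j)=0$. Hence \eqref{taylor} and \eqref{inner} give
\begin{equation}\label{expansion}
\hat\xi(x)=\hat\delta_j\cdot\nabla\Gamma(x)-4\sqrt e\,\hat\eta_j+O(|x-x_j|^{3/2})\quad\mbox{as }x\to x_j .
\end{equation}
The singular parts in \eqref{expansion} and the boundary condition determine $\hat\xi$:
\begin{equation}\label{dipoles}
\hat\xi(x)=-8\pi\sqrt e\sum_{l=1}^k\hat\delta_l\cdot\nabla_yG(x,x_l).
\end{equation}
Comparing the regular parts of \eqref{expansion} and \eqref{dipoles}, we find
\begin{equation}\label{matching}
\hat\delta_j\cdot\nabla h_j(x)+\hat\delta_j\cdot\nabla_yH(x,x_j)+\sum_{l\neq j}\hat\delta_l\cdot\nabla_yG(x,x_l)=\frac{\hat\eta_j}{2\pi}+O(|x-x_j|^{3/2}).
\end{equation}
The left-hand side is smooth near $x_j$, so its gradient vanishes at $x_j$. This gradient is one half of the $j$-th component of $D^2\Psi_k\,\hat\delta$. By Theorem \ref{teo:polygon}, $\hat\delta_j=\alpha\,ix_j$ for some $\alpha\in\R$ independent of $j$.

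Since $u$ and $v$ are normalized, $\sum_j\arg(y_j'/y_j)=0$. Dividing by $d$ and passing to the limit, we get
\begin{equation}\label{constraint}
\sum_{j=1}^k\im(\hat\delta_j/x_j)=0,
\end{equation}
that is $\alpha=0$. Then $\hat\xi=0$ by \eqref{dipoles}, and $\hat\eta_j=0$ by \eqref{matching}. This is a contradiction.

\smallskip
\emph{The kernel.} It contains $\partial_\theta u$, which is not zero because $u$ is not radial for large $p$. Suppose that the kernel has dimension at least two along a subsequence.

The matrix $D^2u(y_j)$ is invertible by \eqref{c2}. So for $\xi$ in the kernel we can define $\eta_j\in\R$ and $\delta_j\in\R^2$, depending linearly on $\xi$, by
\[
\beta pM_j\,\eta_j=\xi(y_j),\qquad pD^2u(y_j)\,\delta_j=\nabla\xi(y_j).
\]
Choose $\xi\neq0$ with $\sum_j\im(\delta_j/x_j)=0$, and define $d>0$ as above. The function
\[
\zeta_j:=p\big(\delta_j+\eta_j(x-y_j)\big)\cdot\nabla u+\eta_j\beta pu
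\]
solves the linearized equation, and $\xi-\zeta_j$ vanishes at $y_j$ together with its gradient. By \eqref{c4}, \eqref{taylor} holds with $\zeta_j$ in place of $p(v_j-v)$. By Lemma \ref{lem:growth}, so does \eqref{inner}. The limit of $\delta_j/d$ satisfies \eqref{constraint} by the choice of $\xi$. The argument above then gives the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:class}]
By Theorem \ref{teo:known}(a), for large $p$ every solution with $p\|\nabla u\|_2^2\leq8\pi e(K+\frac12)$ satisfies
\[
\big|\,p\|\nabla u\|_2^2-8\pi e\cdot k\,\big|<1
\]
for exactly one $k\in\{1,\dots,K\}$. We call $k$ its \emph{level}. By Theorem \ref{teo:known}(b), each of these levels is attained for large $p$.

Take any sequence of solutions of level $k$ with $p\to+\infty$. By Theorems \ref{teo:known} and \ref{teo:polygon}, a subsequence concentrates, after a fixed rotation, at the points \eqref{polygon}. Further rotations, by angles tending to zero, preserve \eqref{c1}--\eqref{c4} and make it normalized.

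If two sequences of level $k$ were never related by a rotation, we could normalize both along a common subsequence. This contradicts Proposition \ref{prop:unique}. Hence, for large $p$, each level consists of a single orbit under rotations, and there are exactly $K$ orbits. Property (iii) follows from Proposition \ref{prop:unique} in the same way.

Let $u$ be a normalized sequence and let $\gamma\in D_k$. Then $u\circ\gamma$ concentrates at the points \eqref{polygon}, with peaks $\gamma^{-1}(y_j)$ suitably relabelled. It is normalized, because a rotation in $D_k$ permutes the numbers $\arg(y_j/x_j)$, while a reflection permutes them and changes their signs. By Proposition \ref{prop:unique}, $u\circ\gamma=u$ for large $p$. In particular $u$ has a maximum point converging to $x_k=\rho_k$.

Since every sequence of exponents has a subsequence to which this applies, for all large $p$ we can choose in the orbit of level $k$ a $D_k$-invariant solution $u_{p,k}$ with a maximum point tending to $\rho_k$. This proves (i). Every limit polygon of $u_{p,k}$ has $\rho_k$ as a vertex, so it is \eqref{polygon}. This proves (ii).
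\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The $k$-peak solution of \cite{EMP} has level $k$ for large $p$, so it is a rotation of $u_{p,k}$.

Let $v$ have least energy among the solutions invariant under $x\mapsto e^{2\pi i/k}x$. For solutions to \eqref{problem} the energy is $(\frac12-\frac1{p+1})\|\nabla\cdot\|_2^2$, so (i) gives $\|\nabla v\|_2\leq\|\nabla u_{p,k}\|_2$. Hence, for large $p$, $v$ is a rotation of $u_{p,j}$ for some $j\leq k$. By (ii), the invariance of $v$ forces a regular $j$-gon to be invariant under the rotation by $2\pi/k$. Therefore $j=k$.
\end{proof}

\end{document}
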